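\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmintro}{Theorem}
\newtheorem*{defintro}{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\LCA}{\mathsf{LCA}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}

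\begin{document}
\title[Uniqueness of Pontryagin duality]{On the uniqueness of Pontryagin duality\linebreak for locally compact modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pontryagin duality is the only duality of locally compact abelian groups. Prodanov raised the corresponding problem for locally compact modules over a discrete commutative ring. We solve it for all Noetherian rings and all integral domains. The answer depends only on the Picard group and the residue fields. Contrary to a conjecture of Prodanov, a principal ring of algebraic integers has a unique duality only in the totally real and imaginary quadratic cases.
\end{abstract}
\maketitle

This article determines the Noetherian rings, and the integral domains, over which Pontryagin duality is the only duality of locally compact modules. Let us first set up the problem. For a discrete commutative ring $R$, let $\LCA_R$ be the category of locally compact $R$-modules. A \emph{duality} is an $R$-linear functor
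\[
(-)^{\#}:\LCA_R^{op}\longrightarrow\LCA_R\qquad\text{with}\qquad(-)^{\#\#}\cong\id,
\]
considered up to natural isomorphism. The basic example is the Pontryagin dual $M^\vee$. Every duality comes with a natural isomorphism of abstract modules
\begin{equation}
M^{\#}\cong\Hom(M,R^{\#}),\label{eq_cont}
\end{equation}
and it is called \emph{continuous} if this is always a homeomorphism for the compact-open topology on the right. The continuous dualities are the functors $M\mapsto(L\otimes M)^\vee$ with $L\in\Pic(R)$, see \cite{DO}. This leaves two questions: (A)~For which rings is every duality continuous? (B)~Can the remaining dualities be listed, say for rings of algebraic integers?

Roeder \cite{Roeder} proved that the duality is unique for $R=\ZZ$. Prodanov found this independently and began the study of general rings in the late 1970s; his manuscript was worked out and extended by Dikranjan and Orsatti \cite{DO}. For compact rings the analogous problem was treated by Stoyanov and Gregorio \cite{Stoyanov}, \cite{Gregorio}. For discrete rings the known results concern special cases. Discontinuous dualities exist over large fields of characteristic zero \cite{DO}. Dikranjan and Milan \cite{DM} showed that they exist over the discrete fields $\RR$ and $\CC$, but not over $\QQ$. Prodanov conjectured that an algebraic number ring has a unique duality if and only if it is a principal ideal domain. Dikranjan \cite{Dik95} confirmed this for real number rings and found exceptions among the orders of imaginary quadratic fields; see the account in \cite{DikNotes}.\footnote{We know \cite{Dik95} only through this account. We read `real' as totally real, as Corollary \ref{cor_integers} requires, and we claim no novelty for orders in totally real or imaginary quadratic fields.}

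Our answer to (A) is phrased in terms of the residue fields $\kappa(\mathfrak p)=\operatorname{Frac}(R/\mathfrak p)$ at all prime ideals.

\begin{defintro}
A field is \emph{arithmetic} if it is a global field or an algebraic extension of a finite field. It is \emph{good} if it is
\begin{enumerate}
\item an algebraic extension of a finite field, or
\item a global function field, or
\item a totally real number field, or
\item an imaginary quadratic number field.
\end{enumerate}
\end{defintro}

\begin{thmintro}
Let $R$ be a Noetherian ring or an integral domain. Every duality of $\LCA_R$ is continuous if and only if all residue fields of $R$ are good. Pontryagin duality is the only duality if and only if, in addition, $\Pic(R)=0$.
\end{thmintro}

See Theorem \ref{thm_main}. One direction holds for every commutative ring: a single residue field which is not good gives rise to at least $2^{\aleph_0}$ discontinuous dualities. So their existence has nothing to do with the cardinality of the ring. They occur over $\ZZ[t]$, $\FF_p[x,y]$ and $\overline{\QQ}$, while $\overline{\FF}_p$, $\FF_p[t]$ and $\QQ[\varepsilon]/(\varepsilon^2)$ have a unique duality. The other direction does need a hypothesis on $R$, see Example \ref{ex_counter}.

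Regarding (B), we can compute all autoequivalences. For a field $F$, let $G(F)$ be the group of abstract $F$-algebra automorphisms of $F\otimes_\ZZ\RR$. It is trivial in positive characteristic.

\begin{thmintro}
Let $R$ be an integral domain whose field of fractions $F$ is arithmetic. The group of $R$-linear autoequivalences of $\LCA_R$ is
\[
\Pic(R)\times G(F).
\]
The dualities correspond bijectively to the pairs $(L,\tau)$ with $\tau^2=1$, and the continuous ones to the pairs with $\tau=1$.
\end{thmintro}

See Theorem \ref{thm_list}. This decides Prodanov's conjecture for each ring of integers. For instance, the principal ideal domains $\ZZ[\sqrt[3]{2}]$ and $\ZZ[\zeta_5]$ have exactly $2^{2^{\aleph_0}}$ dualities.

A few words on the proofs. Up to an invertible module, an autoequivalence keeps every module and every map, and only alters topologies. We produce such functors from discontinuous automorphisms $\theta$ of the compact module $\Omega=R^\vee$, by composing all characters with $\theta$. Every locally compact module is built from a compact part, a discrete part, and a middle part of adelic flavour. The compact and discrete parts put no constraint on $\theta$. If some residue field is not arithmetic, the matrix coefficients of the middle parts miss a large piece of $\Omega$, and there $\theta$ can be chosen freely. In the opposite direction, we show that the topology of a restricted product of rings cannot be altered unless the topology of a factor is. For arithmetic fields, restricted products control $\Omega$, so the problem reduces to local fields, and among these only $\CC$ has discontinuous automorphisms. The relevance of ring automorphisms of the ad\`eles was pointed out, for $\QQ$, in \cite{DM}.

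\section{Preparations}

Rings are commutative and unital, locally compact spaces are Hausdorff, and functors are $R$-linear. In $\LCA_R$ the monomorphisms are the injective morphisms and the epimorphisms are those with dense image. Kernels are the closed embeddings, and cokernels are the open surjections. We write $\Hom$ for morphisms in $\LCA_R$, and $\Hom_R$, $\Hom_\ZZ$, $\Aut_R$ for abstract maps. For an invertible module $L$, we topologize $L\otimes M$ as a direct summand of some $M^n$.

Put $\TT=\RR/\ZZ$ and $\Omega=\Omega_R=R^\vee$. For every module $M$ we have $\Hom_\ZZ(M,\TT)=\Hom_R(M,\Omega)$, so $\Omega$ is an injective $R$-module. For $M\in\LCA_R$ this restricts to a topological isomorphism $M^\vee=\Hom(M,\Omega)$, see \cite{Levin}, \cite{Flood}. We therefore regard characters as $R$-linear maps to $\Omega$, and call the elements
\[
\langle m,\chi\rangle:=\chi(m)\in\Omega,\qquad m\in M,\ \chi\in M^\vee,
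\]
the \emph{coefficients} of $M$. Note that $\Hom(\Omega,\Omega)=R$.

We use three classical facts. Recall that second countable locally compact groups are Polish.

\begin{enumerate}
\item[(F1)] A homomorphism $f:M\to N$ of locally compact abelian groups is continuous if $\chi\circ f$ is continuous for all $\chi\in N^\vee$. In particular, a locally compact group topology is determined by its continuous characters. This follows from Glicksberg's theorem \cite{Glicksberg} that weakly compact subsets of $N$ are compact, applied to the image of a compact neighbourhood of zero.
\item[(F2)] A Borel homomorphism of Polish groups is continuous, and a continuous bijection of Polish spaces has a Borel inverse \cite[9.10, 15.2]{Kechris}. So a bijective Borel homomorphism of Polish groups is a homeomorphism.
\item[(F3)] A separately continuous biadditive map of abelian Polish groups is continuous. Indeed, it has a point of continuity \cite[8.51]{Kechris}, and biadditivity does the rest.
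\end{enumerate}

\begin{definition}
A \emph{retopologization} is an autoequivalence $\Psi$ of $\LCA_R$ which is the identity on underlying modules and underlying maps. It \emph{fixes} $M$ if $\Psi M$ and $M$ have the same topology. It is \emph{dualizing} if $M\mapsto(\Psi M)^\vee$ is a duality.
\end{definition}

Such a functor is bijective on objects, so retopologizations form a group $T(R)$.

\begin{lemma}\label{lem_discrete}
Every autoequivalence $\Phi$ of $\LCA_R$ preserves discrete modules. The modules $\Phi R$ and $(\Phi\Omega)^\vee$ are discrete and invertible.
\end{lemma}

\begin{proof}
A module $M$ is discrete if and only if every morphism $N\to M$ which is both monic and epic is an isomorphism. (For `if', take $N$ to be $M$ with the discrete topology.) So $\Phi$ restricts to an $R$-linear autoequivalence of the category of abstract $R$-modules, and $\Phi R$ is invertible by Morita theory. Now apply this to $M\mapsto\Phi(M^\vee)^\vee$.
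\end{proof}

\begin{proposition}\label{prop_normal}
The group of autoequivalences of $\LCA_R$, up to isomorphism, is $\Pic(R)\times T(R)$. The dualities are the functors
\[
M\longmapsto(L\otimes\Psi M)^\vee,\qquad L\in\Pic(R),\quad\Psi\in T(R)\text{ dualizing}.
\]
They are pairwise non-isomorphic, and the continuous ones are those with $\Psi=\id$.
\end{proposition}

\begin{proof}
\textit{(Step 1)} Let $\Phi$ be an autoequivalence, $L=\Phi R$ and $\Phi'=L^{-1}\otimes\Phi$. Then $\Phi'R\cong R$, and we get natural isomorphisms of abstract modules
\[
M=\Hom(R,M)\cong\Hom(R,\Phi'M)=\Phi'M.
\]
Transporting the topology along them gives $\Psi\in T(R)$ with $\Phi\cong L\otimes\Psi$. Clearly $L$ is determined by $\Phi$. An isomorphism between two retopologizations is an automorphism of the forgetful functor $\Hom(R,-)$, hence multiplication by a unit. Units act by homeomorphisms, so the two retopologizations are equal. Finally, $R$-linear functors commute with $L\otimes-$.

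\textit{(Step 2)} A duality composed with $(-)^\vee$ is an autoequivalence, so it has the displayed shape for a unique pair $(L,\Psi)$. Since $(L\otimes M)^\vee\cong L^{-1}\otimes M^\vee$, the square of this functor does not depend on $L$. So it is a duality precisely if $\Psi$ is dualizing. In this case $R^{\#}=L^\vee$, and $\Hom(M,L^\vee)\cong(L\otimes M)^\vee$ topologically. Hence continuity forces $L\otimes\Psi\cong L\otimes-$, i.e.\ $\Psi=\id$. Conversely, for $\Psi=\id$ the map \eqref{eq_cont} differs from this topological isomorphism by an automorphism of $L^\vee$, by Yoneda's Lemma.
\end{proof}

Suppose $R'=S^{-1}(R/I)$ is a localization of a quotient of $R$. Then $\LCA_{R'}$ is the full subcategory of $\LCA_R$ on which $I$ acts by zero and $S$ acts by isomorphisms of $\LCA_R$ (compare \cite[\S2]{AB} for a number field and its ring of integers). This subcategory is stable under Pontryagin duality and under all autoequivalences. We obtain a restriction map $T(R)\to T(R')$, which preserves dualizing elements.

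\begin{lemma}\label{lem_fix}
Let $\Psi\in T(R)$.
\begin{enumerate}
\item The class of modules fixed by $\Psi$ contains the discrete ones. It is closed under finite direct sums, closed submodules and Hausdorff quotients.
\item If $\Psi$ fixes $\Omega$, then $\Psi=\id$.
\item If $R_1,\dots,R_n$ are localizations of quotients of $R$ and $R\to\prod R_i$ is injective, then $T(R)\to\prod T(R_i)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use Lemma \ref{lem_discrete}, and that equivalences preserve direct sums, kernels and cokernels. (2) We have $\Hom(\Psi M,\Omega)=\Hom(\Psi M,\Psi\Omega)=\Hom(M,\Omega)$ as sets of maps, so (F1) applies. (3) The module $\Omega_R$ is a quotient of $\bigoplus\Omega_{R_i}$. Use (1) and (2).
\end{proof}

\section{Twisting the characters}

\begin{definition}
Let $\theta\in\Aut_R(\Omega)$, not necessarily continuous, and $M\in\LCA_R$. We say that $\theta$ is \emph{admissible at} $M$ if there is a locally compact group topology on $M$ whose continuous characters are precisely the maps $\theta\circ\chi$ with $\chi\in M^\vee$. We call $\theta$ \emph{admissible} if $\theta$ and $\theta^{-1}$ are admissible at every $M$.
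\end{definition}

By (F1) such a topology is unique and $R$ acts continuously, so we get an object $M_\theta\in\LCA_R$. Again by (F1), every morphism $M\to N$ is also a morphism $M_\theta\to N_\theta$. The admissible automorphisms form a group, and $\Psi_\theta M:=M_\theta$ defines a homomorphism from this group to $T(R)$. Its kernel is $R^\times$: if $\Omega_\theta=\Omega$, then $\theta=\theta\circ\id_\Omega$ lies in $\Hom(\Omega,\Omega)=R$.

\begin{lemma}\label{lem_adm}
Let $\theta\in\Aut_R(\Omega)$ and $M\in\LCA_R$.
\begin{enumerate}
\item If $\theta$ is admissible at $M$, then it is admissible at $M^\vee$, and $\chi\mapsto\theta\circ\chi$ is a natural isomorphism $(M^\vee)_\theta\to(M_\theta)^\vee$.
\item If $\theta$ is admissible at an open submodule $U\subseteq M$, then it is admissible at $M$.
\item If $\theta$ is admissible at $M/K$ for a compact submodule $K$, then it is admissible at $M$.
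\end{enumerate}
\end{lemma}

\begin{proof}
(1) Pull back the topology of $(M_\theta)^\vee$ along the bijection $\chi\mapsto\theta\circ\chi$. By Pontryagin duality for $M_\theta$, the continuous characters are the maps $\chi\mapsto\theta\langle m,\chi\rangle$ with $m\in M$, as required. (2) Declare $U_\theta$ to be an open subgroup of $M$. A character $\varphi:M\to\Omega$ is continuous for this topology if and only if $\theta^{-1}\circ\varphi|_U\in U^\vee$, which means $\theta^{-1}\circ\varphi\in M^\vee$. (3) The dual $(M/K)^\vee$ is an open submodule of $M^\vee$. Apply (1), then (2), then (1) again.
\end{proof}

\begin{corollary}\label{cor_theta}
For admissible $\theta$, the functor $\Psi_\theta$ is dualizing if and only if $\theta^2\in R^\times$. If $\Pic(R)=0$, every retopologization has the form $\Psi_\theta$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem_adm} (1), the square of $M\mapsto(M_\theta)^\vee$ is isomorphic to $\Psi_{\theta^2}$. This gives the first claim. If $\Pic(R)=0$ and $\Psi\in T(R)$, Lemma \ref{lem_discrete} provides an isomorphism $\theta:\Psi\Omega\to\Omega$. Then $(\Psi M)^\vee=\theta\circ\Hom(\Psi M,\Psi\Omega)=\theta\circ M^\vee$ for all $M$. Applied to $\Psi^{-1}M$, this gives $(\Psi^{-1}M)^\vee=\theta^{-1}\circ M^\vee$.
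\end{proof}

An object of $\LCA_R$ is a \emph{vector module} if its underlying group is some $\RR^n$. It is \emph{periodic} if it has a profinite open subgroup with torsion quotient. The dual of a periodic module is periodic, and all coefficients of a periodic module lie in $\Hom_\ZZ(R,\QQ/\ZZ)\subseteq\Omega$.

The next proof uses the classical filtration of a locally compact abelian group by a compact, a middle and a discrete part. Finer versions of it appear in \cite{AB} over number fields, where it splits, and in \cite{Cornulier} for modules over abelian groups.

\begin{proposition}\label{prop_criterion}
Let $\theta\in\Aut_R(\Omega)$. Suppose that
\begin{enumerate}
\item $\theta$ and $\theta^{-1}$ are admissible at every vector module, and
\item for every periodic module $P$ there are neighbourhoods of zero $U\subseteq P$ and $U'\subseteq P^\vee$ such that $\theta$ fixes $\langle m,\chi\rangle$ for all $m\in U$, $\chi\in U'$.
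\end{enumerate}
Then $\theta$ is admissible. Condition (1) holds if $\theta$ fixes all coefficients of vector modules.
\end{proposition}

\begin{proof}
If $\theta$ fixes all coefficients of a module $N$, it is admissible at $N$ with $N_\theta=N$. This proves the last sentence. The hypotheses are symmetric in $\theta$ and $\theta^{-1}$, so it suffices to treat $\theta$.

\textit{(Step 1)} Let $P$ be periodic. As the pairing is $R$-bilinear, we may replace $U$ and $U'$ by the open submodules which they generate. The annihilator $K\subseteq P$ of $U'$ is a compact submodule, and $N=(U+K)/K$ is open in $P/K$. Every continuous character of $N$ extends to $P/K$, so it comes from $U'$. Hence $\theta$ fixes all coefficients of $N$. By Lemma \ref{lem_adm} it is admissible at $P$.

\textit{(Step 2)} Let $M$ be arbitrary. As a group, $M\cong\RR^n\times M'$, where $M'$ has a compact open subgroup \cite[24.30]{HR}. The identity component $M^\circ$ and the union $M^c$ of all compact subgroups are stable under all continuous endomorphisms, so they are submodules. The product decomposition shows that $M^\circ+M^c$ is open, that $K=M^\circ\cap M^c$ is compact, and that
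\[
(M^\circ+M^c)/K=M^\circ/K\oplus M^c/K
\]
is the direct sum of a vector module and a periodic module. So $\theta$ is admissible at this subquotient, and Lemma \ref{lem_adm} finishes the proof.
\end{proof}

\section{Archimedean twists}

In this section $F$ is a number field and $F_\infty=F\otimes\RR$.

\begin{proposition}\label{prop_arch}
Let $B=R\otimes\QQ$, let $e\in B$ be an idempotent, and suppose that $F\to eB\to F$ are ring homomorphisms whose composition is the identity. Regard $F_\infty$ as an object of $\LCA_R$ via $R\to eB\to F$. Then there is an injective homomorphism
\[
G(F)\longrightarrow T(R),\qquad\tau\longmapsto\Psi_\tau,
\]
such that $\tau:\Psi_\tau F_\infty\to F_\infty$ is a homeomorphism. Moreover, $\Psi_\tau$ is dualizing if and only if $\tau^2=1$.
\end{proposition}

\begin{proof}
\textit{(Step 1)} The trace form identifies $\Hom_\QQ(F,\RR)$ with $F_\infty$, and $\Hom_\QQ(F,\QQ)$ with $F$. Therefore
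\[
\Hom_\ZZ(R,\RR)=\Hom_F(eB,F_\infty)\oplus\Hom_\QQ((1-e)B,\RR).
\]
Let $\tau\in G(F)$ act by composition on the first summand and trivially on the second. This action is $R$-linear and trivial on $\Hom_\ZZ(R,\QQ)$. The exact sequence $0\to\QQ\to\RR\oplus\QQ/\ZZ\to\TT\to0$ splits, because $\QQ$ is divisible. Hence
\[
\Omega=\bigl(\Hom_\ZZ(R,\RR)\oplus\Hom_\ZZ(R,\QQ/\ZZ)\bigr)/\Hom_\ZZ(R,\QQ).
\]
Letting $\tau$ act trivially on $\Hom_\ZZ(R,\QQ/\ZZ)$, we get a homomorphism $\tau\mapsto\theta_\tau\in\Aut_R(\Omega)$. By construction, $\theta_\tau$ fixes all coefficients of periodic modules.

\textit{(Step 2)} A vector module $V$ is a module over $B\otimes\RR$, so $V=eV\oplus(1-e)V$. The coefficients of the second summand are fixed by $\theta_\tau$, so assume $V=eV$. Then $V$ is a finitely generated $F_\infty$-module, and the trace identifies $V^\vee$ with $\Hom_{F_\infty}(V,F_\infty)$. The coefficient $\langle v,\xi\rangle$ is the class of the element $b\mapsto\xi(bv)$ of $\Hom_F(eB,F_\infty)$. So composing with $\theta_\tau$ replaces $\xi$ by $\tau\circ\xi$. The maps $\tau\circ\xi$ are precisely the linear forms for the new $F_\infty$-module structure
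\[
a*v:=\tau^{-1}(a)v
\]
on $V$. This module is again finitely generated, and its Euclidean topology shows that $\theta_\tau$ is admissible at $V$.

\textit{(Step 3)} By Proposition \ref{prop_criterion} each $\theta_\tau$ is admissible. Put $\Psi_\tau=\Psi_{\theta_\tau}$. For $V=F_\infty$, the map $\tau$ is a linear isomorphism from the new module structure to the old one, so it is a homeomorphism $\Psi_\tau F_\infty\to F_\infty$. If $\Psi_\tau=\id$, then $\tau$ is continuous, and $\tau=1$ because $F$ is dense in $F_\infty$. By Corollary \ref{cor_theta}, $\Psi_\tau$ is dualizing if and only if $\Psi_{\tau^2}=\id$.
\end{proof}

\section{Non-arithmetic residue fields}

We measure the size of a character $\omega\in\Omega$ by the pairing $(x,y)\mapsto\omega(xy)$ on $R$. There is one invariant for residue characteristic zero and one for positive residue characteristic.

\begin{definition}
Let $\omega\in\Omega$.
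\begin{enumerate}
\item For $x_1,\dots,x_N\in R$, read $(\omega(x_ix_j))_{i,j}$ as a matrix with entries in $\RR/\QQ$, and take the least rank of a real matrix lifting it. Let $\rk(\omega)$ be the supremum of these numbers over all finite tuples.
\item Fix $t\in R$. For a finite set $X\subseteq R$, let $X_n$ be the additive group generated by the $t^ix$ with $x\in X$ and $0\le i<n$. Let $N_\omega(X_n)$ be the order of the image of the map $X_n\to\Hom_\ZZ(X_n,\TT)$ given by the pairing. Put
\[
h(\omega)=\sup_X\,\limsup_{n\to\infty}\frac1n\log N_\omega(X_n)\in[0,\infty].
\]
\end{enumerate}
\end{definition}

Both invariants are subadditive. They do not increase when $\omega$ is replaced by $r\omega$, as one sees by adjoining the elements $rx_i$, resp.\ the set $rX$. So
\[
E_0=\{\omega\mid\rk(\omega)<\infty\}\qquad\text{and}\qquad H=\{\omega\mid h(\omega)<\infty\}
\]
are submodules of $\Omega$. Taking $X=\{1,r\}$ shows that $H\subseteq\Hom_\ZZ(R,\QQ/\ZZ)$.

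Let $E_\infty\subseteq\Omega$ be the set of coefficients of vector modules. It is a submodule, since we may take direct sums. Its elements have the form $r\mapsto\xi(rv)\bmod\ZZ$ for a real linear form $\xi$ on a vector module $V$, and such an element has $\rk\le\dim V$. Elements of $\Hom_\ZZ(R,\QQ/\ZZ)$ have $\rk=0$. Thus $E_0$ contains all coefficients of vector modules and of periodic modules.

\begin{lemma}\label{lem_germ}
For every periodic module $P$ there are neighbourhoods of zero $U\subseteq P$ and $U'\subseteq P^\vee$ with $\langle U,U'\rangle\subseteq H$.
\end{lemma}

\begin{proof}
Let $P^-$ be the set of $m\in P$ whose forward orbit $\{t^jm\}_{j\ge0}$ is relatively compact. Let $P^+$ be the set of $m$ which have a relatively compact backward orbit, i.e.\ a sequence $(m_j)_{j\geq0}$ with $m_0=m$ and $tm_{j+1}=m_j$. Both are submodules, and $U=P^++P^-$ is open by Lemma \ref{lem_willis}.

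Fix a compact open subgroup $C\subseteq P$ and put $s=[tC+C:C]$. Then $[t^nC+C:C]\le s^n$. Let $m\in U$ and let $X\subseteq R$ be finite. Decompose each $xm$, $x\in X$, according to $P^++P^-$. Choose a compact open subgroup $C_1\supseteq C$ which contains the corresponding backward and forward orbits. Then $X_nm\subseteq t^nC_1+C_1$, and
\[
[t^nC_1+C_1:C]\le[C_1:C]^2s^n.
\]
So $Y_n=\{x\in X_n\mid xm\in C\}$ has index $O(s^n)$ in $X_n$.

The same argument applies to $P^\vee$ and the annihilator $C^\perp$. It gives an open submodule $U'$ and a constant $s'$ such that for $\chi\in U'$ the group $Y'_n=\{y\in X_n\mid y\chi\in C^\perp\}$ has index $O(s'^n)$. The coefficient $\omega=\langle m,\chi\rangle$ vanishes on $Y_nY'_n$. Hence
\[
N_\omega(X_n)\le[X_n:Y_n]\,[X_n:Y'_n].
\]
As $s$ and $s'$ do not depend on $X$, we get $h(\omega)\le\log(ss')$.
\end{proof}

\begin{lemma}\label{lem_torsionpart}
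We have $(E_\infty+H)\cap\Hom_\ZZ(R,\QQ/\ZZ)=H$.
\end{lemma}

\begin{proof}
It suffices to show that every $\omega\in E_\infty$ with values in $\QQ/\ZZ$ lies in $H$. Write $\omega=\mu\bmod\ZZ$ with $\mu(r)=\xi(rv)$. Then $\mu$ is rational-valued, and the form $\mu(xy)$ on $R\otimes\QQ$ has finite rank $d$. Its radical is an ideal, and the quotient is a $d$-dimensional $\QQ$-algebra $B'$. Choose $c\ge1$ such that $ct\in B'$ is integral over $\ZZ$. The image of $X_n$ in $B'$ lies in $c^{-n}\ZZ[ct]X$, and $\ZZ[ct]X$ is a finitely generated group. So there is an integer $b\geq1$, independent of $n$, with $bc^{2n}\mu(X_nX_n)\subseteq\ZZ$. Thus the image of $X_n$ in $\Hom_\ZZ(X_n,\TT)$ is killed by $bc^{2n}$, and it is generated by $d$ elements. We conclude that $h(\omega)\le2d\log c$.
\end{proof}

Next, we construct characters for which the invariants are infinite.

\begin{lemma}\label{lem_wild}
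Let $D_0$ be a countable domain with field of fractions $k$. Suppose that either
\begin{enumerate}
\item $k$ has infinite degree over $\QQ$, or
\item $k$ has infinite degree over $\FF_p(t)$, where $t\in D_0$ is transcendental.
\end{enumerate}
Then there is a homomorphism $\Lambda:k^{(\NN)}\to\TT$ such that for every non-zero $c\in k^{(\NN)}$, the character $\Lambda_c(x)=\Lambda(xc)$ of $D_0$ has $\rk(\Lambda_c)=\infty$, resp.\ $h(\Lambda_c)=\infty$.
\end{lemma}

\begin{proof}
(1) Let $Y\subseteq\RR$ be the $\QQ$-span of an infinite algebraically independent set. Linearly independent elements of $Y$ are algebraically independent. Choose a $\QQ$-linear injection $\tilde\Lambda:k^{(\NN)}\to Y$ and put $\Lambda=\tilde\Lambda\bmod\ZZ$. Let $x_1,\dots,x_N\in D_0$ be linearly independent over $\QQ$, and let $W$ be the span of the $x_ix_j$.

We claim that $\Delta(\lambda)=\det(\lambda(x_ix_j))$ is a non-zero polynomial on the dual space $W^*$. Choose $\lambda_0\in W^*$ for which the form $\lambda_0(xy)$ on the span of the $x_i$ has maximal rank, and let $Z$ be a complement of its radical. Suppose the radical contains some $x\ne0$. As $x^2\neq0$, there is a $\lambda_1$ with $\lambda_1(x^2)\ne0$. The determinant of the form of $\lambda_0+\varepsilon\lambda_1$ on $Z\oplus\QQ x$ then has a non-zero linear term in $\varepsilon$. This contradicts maximality and proves the claim.

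For rational numbers $q_{ij}$, the polynomial $\det(\lambda(x_ix_j)+q_{ij})$ has leading form $\Delta$, so it is non-zero as well. The point $\lambda=(w\mapsto\tilde\Lambda(wc))$ of $W^*\otimes\RR$ has algebraically independent coordinates, so none of these polynomials vanishes there. Hence $\rk(\Lambda_c)\ge N$, and $N$ is arbitrary.

(2) Choose $\Lambda$ at random, for the Haar measure on the dual of the countable $\FF_p$-vector space $k^{(\NN)}$. Fix $c\neq0$ and a set $X\subseteq D_0$ of $d$ elements which are linearly independent over $\FF_p(t)$. Then $X_n$ has order $p^{dn}$. For non-zero $x\in X_n$, the group $xX_nc$ has the same order, so $\Lambda$ vanishes on it with probability $p^{-dn}$. So the radical of the pairing on $X_n$ has expected order less than $2$, and its order exceeds $p^{dn/2}$ with probability at most $2p^{-dn/2}$. By the Borel--Cantelli Lemma, $h(\Lambda_c)\ge\frac d2\log p$ almost surely. There are only countably many pairs $(c,X)$, and $d$ is arbitrary.
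\end{proof}

\begin{theorem}\label{thm_large}
Let $R$ be any ring with a residue field which is not arithmetic. Then $T(R)$ contains at least $2^{\aleph_0}$ dualizing elements.
\end{theorem}

\begin{proof}
\textit{(Step 1)} Let $D=R/\mathfrak p$ have a non-arithmetic field of fractions $F$. In characteristic zero, $F$ has infinite degree over $\QQ$, and we put $E=E_0$. In characteristic $p$, choose $t\in R$ with transcendental image in $D$. Then $F$ has infinite degree over $\FF_p(t)$, and we put $E=E_\infty+H$. In either case, every $\theta\in\Aut_R(\Omega)$ which is the identity on $E$ is admissible, by Proposition \ref{prop_criterion} and Lemma \ref{lem_germ}.

\textit{(Step 2)} Choose a countable subring $D_0\subseteq D$ to which Lemma \ref{lem_wild} applies, and let $k$ and $\Lambda$ be as in that lemma. By Lemma \ref{lem_form} there is a $k$-linear form $g:F\to k$ which vanishes on no non-zero ideal of $D$. Define an $R$-linear map
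\[
j:D^{(\NN)}\longrightarrow\Omega,\qquad j(d)(r)=\Lambda\bigl((g(rd_i))_i\bigr)\quad\text{for }d=(d_i)_i.
\]
Let $d\ne0$. There is an $a\in R$ for which $c=(g(ad_i))_i$ is non-zero. On the preimage of $D_0$ in $R$, the character $a\cdot j(d)$ is the pullback of $\Lambda_c$. Hence $a\cdot j(d)$, and then also $j(d)$, has $\rk=\infty$, resp.\ $h=\infty$. It follows that $j(d)\notin E$. In characteristic $p$ this uses $p\cdot j(d)=0$ and Lemma \ref{lem_torsionpart}. Thus, $\Omega$ contains a direct sum
\[
E\oplus\bigoplus_{i\in\NN}R\omega_i\qquad\text{with}\qquad\operatorname{Ann}(\omega_i)=\mathfrak p.
\]

\textit{(Step 3)} Let $S\subseteq\NN$. Put $N_1=\bigoplus_{i\in S}R\omega_{2i}$ and $N_2=\bigoplus_{i\in S}R\omega_{2i+1}$, and let $N_0$ be the sum of $E$ and the remaining $R\omega_i$. Choose injective hulls $I_0,I_1,I_2$ of these modules inside $\Omega$. Their sum is direct and injective, so $\Omega=I_0\oplus I_1\oplus I_2\oplus I_3$ as abstract modules. Extend $\omega_{2i}\mapsto\omega_{2i+1}$ to an isomorphism $\varphi:I_1\to I_2$. Let $\theta_S$ be $\varphi$ on $I_1$, $\varphi^{-1}$ on $I_2$, and the identity on $I_0\oplus I_3$.

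Then $\theta_S$ is admissible and $\theta_S^2=1$, so $\Psi_{\theta_S}$ is dualizing. For $S\ne S'$, the automorphism $\theta_S\theta_{S'}^{-1}$ sends some $\omega_{2i}$ to $\omega_{2i+1}$, so it is not a scalar. Hence the $\Psi_{\theta_S}$ are distinct.
\end{proof}

\section{Restricted products and rigidity}

In this section $R$ is countable and $\Psi\in T(R)$. By an \emph{algebra} we mean a second countable locally compact ring $A$ together with a ring homomorphism $R\to A$. It is an object of $\LCA_R$.

\begin{lemma}\label{lem_algebra}
If $A$ is an algebra, then so is $\Psi A$, with the same multiplication.
\end{lemma}

\begin{proof}
By Lemma \ref{lem_discrete}, $\Psi\Omega$ is the dual of a countable module, so it is metrizable. Countably many morphisms $A\to\Omega$ separate the points of $A$. They are also morphisms $\Psi A\to\Psi\Omega$. So compact subsets of $\Psi A$ are metrizable, and then the group $\Psi A$ is metrizable. There is an epimorphism from a countable discrete module to $A$, hence to $\Psi A$. So $\Psi A$ is separable and thus second countable. Multiplication by any $a\in A$ is an endomorphism of $A$, hence of $\Psi A$. Now use (F3).
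\end{proof}

The following local-to-global principle drives the whole section.

\begin{proposition}\label{prop_restricted}
Let $A=\prod'_i(A_i,O_i)$ be an algebra which is a countable restricted product of algebras $A_i$, with respect to compact open subrings $O_i$ given for almost all $i$. If $\Psi$ fixes every $A_i$, then it fixes $A$.
\end{proposition}

\begin{proof}
The submodule $\bigoplus A_i$ is dense in $A$. As $\Psi$ preserves epimorphisms, it is dense in $\Psi A$. By Lemma \ref{lem_algebra} there is a sequence $m_n\in\bigoplus A_i$ which converges to $1$ in $\Psi A$. The map $a\mapsto am_n$ factors through a finite product of the $A_i$, and $\Psi$ fixes this product. So it is continuous as a map $A\to\Psi A$. For every $a$ we have $am_n\to a$ in $\Psi A$. Thus the identity $A\to\Psi A$ is a pointwise limit of a sequence of continuous maps. It is therefore Borel, and a homeomorphism by (F2).
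\end{proof}

A \emph{local field} is a non-discrete locally compact field.

\begin{lemma}\label{lem_local}
Let $A$ be an algebra.
\begin{enumerate}
\item If $A$ is a local field other than $\CC$, then $\Psi$ fixes $A$. If $A\cong\CC$, then $\Psi A\cong\CC$ as topological fields.
\item Suppose $A$ is a local Artinian ring, its maximal ideal $\mathfrak n$ is closed, and $K=A/\mathfrak n$ is a local field of characteristic $p>0$. Then $\Psi$ fixes $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemmas \ref{lem_discrete} and \ref{lem_algebra}, $\Psi A$ is a non-discrete locally compact ring. In a locally compact group with continuous multiplication, inversion is continuous \cite{Ellis}. So $\Psi A$ is a local field, and we can use the classification \cite[Chapter I]{Weil}. The only algebraically closed local field is $\CC$. The only real closed one is $\RR$, whose topology comes from its unique order. In a non-archimedean local field, the units of the valuation ring are the non-zero elements which are $n$-th powers for infinitely many $n$, and $x$ is integral if and only if $x$ or $1+x$ is such a unit. So here too the field determines the topology.

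(2) By (1), $\Psi$ fixes $K$, so both $A\to K$ and $\Psi A\to K$ are quotient maps. If $x\equiv y$ modulo $\mathfrak n^i$ with $i\geq1$, then $x^p\equiv y^p$ modulo $\mathfrak n^{i+1}$. So for a large power $q$ of $p$, the map $x\mapsto x^q$ factors through a map $\sigma:K\to A$. It is continuous for both topologies. Since $[K:K^q]<\infty$, we can choose $b_1,\dots,b_n\in A$ lifting $K^q$-bases of the spaces $\mathfrak n^i/\mathfrak n^{i+1}$. Induction along the $\mathfrak n$-adic filtration shows that
\[
K^n\longrightarrow A,\qquad(x_1,\dots,x_n)\longmapsto\sum_j\sigma(x_j)b_j
\]
is a bijection. It is continuous for both topologies. By (F2), $A$ and $\Psi A$ have the same Borel sets, and hence the same topology.
\end{proof}

Note that a local Artinian ring with arithmetic residue field is countable.

\begin{theorem}\label{thm_charp}
Let $R$ be a local Artinian ring whose residue field $F$ is arithmetic of characteristic $p>0$. Then $T(R)=1$.
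\end{theorem}

\begin{proof}
By Lemma \ref{lem_fix} we need to show that every $\Psi$ fixes $\Omega$. Choose $k\geq1$ with $p^k=0$ in $R$.

\textit{(Step 1)} Suppose $F$ is algebraic over $\FF_p$. Then $R$ is integral over $\ZZ/p^k$, so it is the union of an increasing sequence of finite subrings $R_i$. The restricted product $A=\prod'_i(R,R_i)$ is an algebra via the diagonal map. Its factors are discrete, so $\Psi$ fixes $A$ by Proposition \ref{prop_restricted}.

Take a sequence in $\Omega$ which tends to zero. It has a subsequence $(\omega_i)$ such that $\omega_i$ vanishes on $R_i$. The formula
\[
(a_i)_i\longmapsto\Bigl(r\mapsto\sum_i\omega_i(a_ir)\Bigr)
\]
involves only finite sums, and it defines a morphism $A\to\Omega$. So it is also a morphism $A=\Psi A\to\Psi\Omega$. The standard idempotents of $A$ tend to zero and are mapped to the $\omega_i$. Hence $\omega_i\to0$ in $\Psi\Omega$. As $\Omega$ is metrizable, it follows that the identity $\Omega\to\Psi\Omega$ is continuous. By compactness it is a homeomorphism.

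\textit{(Step 2)} From now on, $F$ is a global function field. We set up ad\`eles modulo $p^k$. Let $W$ be the localization of $(\ZZ/p^k)[t]$ at the monic polynomials. It is a local Artinian ring with maximal ideal $(p)$ and residue field $\FF_p(t)$. For a finite place $v$ of $\FF_p(t)$, let $f_v$ be a monic lift of its irreducible polynomial, $O_v$ the $f_v$-adic completion of $(\ZZ/p^k)[t]$, and $W_v=O_v[f_v^{-1}]$. Put $O_\infty=(\ZZ/p^k)[[t^{-1}]]$ and $W_\infty=O_\infty[t]$. For $\mathbb A_W=\prod'_v(W_v,O_v)$ we have
\[
\mathbb A_W=W\oplus\Bigl(t^{-1}O_\infty\times\prod_{v\ne\infty}O_v\Bigr).
\]
Indeed, all three groups are flat over $\ZZ/p^k$, and modulo $p$ this is the partial fraction decomposition. So $W$ is discrete and cocompact in $\mathbb A_W$. The same holds modulo each $p^j$ with $j\le k$.

\textit{(Step 3)} Map $t$ to an element of $R$ with transcendental image in $F$. Then $R$ is a finite $W$-algebra, so as a module it is a finite direct sum of modules $W/p^j$. Use such a decomposition to topologize
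\[
A=R\otimes_W\mathbb A_W\qquad\text{and}\qquad A_v=R\otimes_WW_v.
\]
By Step 2, $R$ is discrete and cocompact in $A$. For almost all $v$, the $O_v$-span of the chosen generators is a compact open subring of $A_v$, and $A$ is the restricted product of the $A_v$ with respect to these subrings. Each $A_v$ is a finite $W_v$-algebra. So it is a finite product of local Artinian rings, each of which maps continuously onto a finite extension of $\FF_p(t)_v$. By Lemma \ref{lem_local} (2) and Proposition \ref{prop_restricted}, $\Psi$ fixes $A$. So it fixes the compact module $X=A/R$.

For non-zero $r\in R$ the set $rA$ is uncountable, so it is not contained in $R$. Thus $X$ and $X^\vee$ are faithful. As $R$ is Artinian, it embeds into some $(X^\vee)^n$. Dually, $\Omega$ is a quotient of $X^n$, so $\Psi$ fixes it.
\end{proof}

\begin{theorem}\label{thm_numberfield}
Let $F$ be a number field. The map $G(F)\to T(F)$ of Proposition \ref{prop_arch} is an isomorphism, and an element of $T(F)$ is determined by the topology which it puts on $F_\infty$.
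\end{theorem}

\begin{proof}
Suppose $\Psi$ fixes $F_\infty$. By Lemma \ref{lem_local} it also fixes the non-archimedean completions, so by Proposition \ref{prop_restricted} it fixes the ad\`eles $\mathbb A_F$. Since $\mathbb A_F/F\cong\Omega$ \cite[Chapter IV]{Weil}, we get $\Psi=\id$. This proves the second claim.

Now let $\Psi$ be arbitrary. By Lemma \ref{lem_local}, $\Psi F_\infty$ is a real algebra of dimension $[F:\QQ]$ with its Euclidean topology. The structure maps from $F$ and from $\RR$ combine to a continuous $F$-algebra homomorphism $\sigma:F\otimes\RR\to\Psi F_\infty$. Its image is a real subspace containing $F$, and $F$ is dense because $\Psi$ preserves epimorphisms. So $\sigma$ is surjective, and a homeomorphism for dimension reasons. As an abstract map, $\tau=\sigma^{-1}$ lies in $G(F)$. Both $\Psi$ and $\Psi_\tau$ put the topology pulled back along $\tau$ on $F_\infty$. Hence $\Psi=\Psi_\tau$.
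\end{proof}

\begin{corollary}\label{cor_char0}
Let $R$ be a local Artinian ring whose residue field $F$ is a totally real or an imaginary quadratic number field. Then the identity is the only dualizing element of $T(R)$.
\end{corollary}

\begin{proof}
Let $\Psi$ be dualizing. By Theorem \ref{thm_numberfield} and Proposition \ref{prop_arch}, its restriction to $\LCA_F$ is $\Psi_\tau$ with $\tau^2=1$. By Lemma \ref{lem_G}, $\tau=1$. So $\Psi$ fixes the submodule $\Omega[\mathfrak n]=\Omega_F$ of elements killed by the maximal ideal $\mathfrak n$.

By Corollary \ref{cor_theta} we have $\Psi=\Psi_\theta$ with $u=\theta^2\in R^\times$. As $\Psi$ fixes $\Omega_F$, the restriction of $\theta$ to $\Omega_F$ is continuous, so it is a scalar in $F^\times$. After multiplying $\theta$ by a unit, we may assume that this scalar is $1$. For $\omega\in\Omega[\mathfrak n^{i+1}]$ and $a\in\mathfrak n^i$ we then have $a(\theta-1)\omega=(\theta-1)(a\omega)=0$. So $\theta-1$ maps $\Omega[\mathfrak n^{i+1}]$ into $\Omega[\mathfrak n^i]$, and it is nilpotent. Since $R$ is a $\QQ$-algebra, it follows that $\theta$ equals the finite sum
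\[
\sum_{j\ge0}\binom{1/2}{j}(u-1)^j\in R.
\]
Hence $\Psi=\id$.
\end{proof}

\section{Main theorems}

\begin{theorem}\label{thm_main}
Let $R$ be a commutative ring.
\begin{enumerate}
\item If some residue field of $R$ is not good, then $\LCA_R$ has at least $2^{\aleph_0}$ pairwise non-isomorphic discontinuous dualities.
\item If $R$ is Noetherian and all its residue fields are good, or if $R$ is an integral domain with good field of fractions, then every duality of $\LCA_R$ is continuous.
\end{enumerate}
In particular, for a Noetherian ring or an integral domain, Pontryagin duality is the only duality if and only if all residue fields are good and $\Pic(R)=0$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop_normal}, we only need to look at the dualizing elements of $T(R)$.

\textit{(Claim 1)} By Theorem \ref{thm_large} we may assume that all residue fields are arithmetic. One of them is then a number field $F$ which is neither totally real nor imaginary quadratic. The ring $B=R\otimes\QQ$ is integral over $\QQ$. Indeed, for a transcendental $b\in B$, a prime disjoint from $\QQ[b]\setminus\{0\}$ would have a non-arithmetic residue field. Lift a primitive element of $F$ along the surjection $B\to F$ to an element $b$. The finite-dimensional algebra $\QQ[b]$ has a local factor $e\QQ[b]$ which maps onto $F$, and by Hensel's Lemma this map has a section. So Proposition \ref{prop_arch} applies. By Lemma \ref{lem_G} it yields $2^{2^{\aleph_0}}$ dualizing elements.

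\textit{(Claim 2)} If $R$ is Noetherian, choose a primary decomposition $0=\mathfrak q_1\cap\dots\cap\mathfrak q_n$ with radicals $\mathfrak p_i$, and put $R_i=(R/\mathfrak q_i)_{\mathfrak p_i}$. If $R$ is a domain, let $n=1$ and $R_1=\operatorname{Frac}(R)$. In both cases $R\to\prod R_i$ is injective, and each $R_i$ is local Artinian with good residue field. A dualizing $\Psi\in T(R)$ restricts to the identity of each $T(R_i)$, by Theorem \ref{thm_charp} and Corollary \ref{cor_char0}. So $\Psi=\id$ by Lemma \ref{lem_fix} (3).
\end{proof}

\begin{example}
Let $R$ be a finitely generated ring. Its residue fields are all arithmetic precisely if $\dim R\le1$. So every duality is continuous if and only if $\dim R\le1$ and each residue field of $R\otimes\QQ$ is totally real or imaginary quadratic.
\end{example}

\begin{theorem}\label{thm_list}
Let $R$ be an integral domain whose field of fractions $F$ is arithmetic. Then the group of autoequivalences of $\LCA_R$ is $\Pic(R)\times G(F)$. The dualities are the functors
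\[
M\longmapsto(L\otimes\Psi_\tau M)^\vee,\qquad L\in\Pic(R),\quad\tau\in G(F),\quad\tau^2=1,
\]
where $\Psi_1=\id$. They are pairwise non-isomorphic, and the continuous ones are those with $\tau=1$.
\end{theorem}

\begin{proof}
The restriction $T(R)\to T(F)$ is injective by Lemma \ref{lem_fix} (3). In positive characteristic, $T(F)=1$ by Theorem \ref{thm_charp}. If $F$ is a number field, then $R\otimes\QQ=F$, so Proposition \ref{prop_arch} gives a map $G(F)\to T(R)$. Its composition with the restriction is the isomorphism of Theorem \ref{thm_numberfield}, as one checks on $F_\infty$. So $T(R)\cong G(F)$ in all cases. Now use Propositions \ref{prop_normal} and \ref{prop_arch}.
\end{proof}

Together with Lemma \ref{lem_G}, this gives:

\begin{corollary}\label{cor_integers}
Let $\mathcal O$ be the ring of integers of a number field $F$. If $F$ is totally real or imaginary quadratic, the number of dualities of $\LCA_{\mathcal O}$ is the class number of $F$. In all other cases it is $2^{2^{\aleph_0}}$.
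\end{corollary}

For non-Noetherian rings with zero divisors we only have the necessary condition of Theorem \ref{thm_main} (1). It is not sufficient, even for countable reduced rings.

\begin{example}\label{ex_counter}
Let $F=\FF_2(t)$, and let $R$ be the ring of eventually constant sequences in $F$, with standard idempotents $e_i$. Its primes are $\mathfrak m_i=(1-e_i)$ and $\mathfrak m_\infty=(e_1,e_2,\dots)$. All residue fields equal $F$, so they are good. Define $H$ using the constant sequence $t$. For a finite $X\subseteq F$, the space $X_n$ has dimension at most $n+O(1)$. So $\Omega[\mathfrak m]\subseteq H$ for every prime $\mathfrak m$.

We claim that $H\neq\Omega$. Choose a character $\lambda$ of $F$ such that, for $j\geq0$, we have $\lambda(t^j)\ne0$ precisely if $j+1$ is a power of $2$. If $n$ is a power of $2$, the matrix $(\lambda(t^{i+j}))_{0\le i,j<n}$ is anti-triangular and invertible over $\FF_2$. Extend $(a_i)\mapsto\sum\lambda(a_i)$ from $\mathfrak m_\infty$ to a character $\omega$ of $R$. The sets $X=\{e_1,\dots,e_d\}$ show that $h(\omega)\ge d\log2$ for all $d$. This proves the claim.

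Since $e_i\Omega\subseteq\Omega[\mathfrak m_i]\subseteq H$, the quotient $\Omega/H$ is a non-zero vector space over $R/\mathfrak m_\infty$. So there is a non-zero $R$-linear map
\[
\delta:\Omega\longrightarrow\Omega/H\longrightarrow\Omega[\mathfrak m_\infty]\subseteq H.
\]
Then $\theta=1+\delta$ satisfies $\theta^2=1$ and is the identity on $H$. There are no non-zero vector modules, so $\theta$ is admissible. It is not a scalar, as $H$ is faithful and $\theta\neq1$. Hence $M\mapsto(M_\theta)^\vee$ is a discontinuous duality.
\end{example}

\begin{problem}
Which Boolean rings have a unique duality?
\end{problem}

Countable ones do: their Picard group is trivial, and Step 1 in the proof of Theorem \ref{thm_charp} applies to any countable union of an increasing sequence of finite rings.

\appendix

\section{Auxiliary results}

\subsection{Involutions in $G(F)$}

\begin{lemma}\label{lem_G}
Let $F$ be a number field. If $F$ is totally real or imaginary quadratic, then $G(F)$ has no element of order two. Otherwise it has exactly $2^{2^{\aleph_0}}$ of them.
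\end{lemma}

\begin{proof}
Write $F_\infty=\RR^{r}\times\CC^{s}$. An element of $G(F)$ permutes the factors. As $\RR$ has no non-trivial automorphism, it fixes the real factors pointwise. Any two embeddings $F\to\CC$ differ by an automorphism of $\CC$. So, for any choice of embedding,
\[
G(F)\cong\Aut(\CC/F)^{s}\rtimes S_{s},
\]
and $\Aut(\CC/F)$ has cardinality $2^{2^{\aleph_0}}$. For $s=0$ the group $G(F)$ is trivial. For $s\ge2$, each $\gamma\in\Aut(\CC/F)$ gives an involution $(x,y)\mapsto(\gamma y,\gamma^{-1}x)$ of two complex factors. For $s=1$ and $r\ge1$, choose a real embedding. Then complex conjugation lies in $\Aut(\CC/F)$. Its centralizer preserves $\RR$ and so has order two, which gives $2^{2^{\aleph_0}}$ conjugates. For $s=1$ and $r=0$, the fixed field of an involution would be real closed by the Artin--Schreier Theorem, so it could not contain the imaginary quadratic field $F$.
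\end{proof}

\subsection{Orbits of an endomorphism}

The following is the abelian case of Willis' construction of subgroups which are tidy above \cite{Willis}. We include the short argument.

\begin{lemma}\label{lem_willis}
Let $t$ be a continuous endomorphism of a locally compact abelian group with a compact open subgroup $C$. There is a neighbourhood of zero each of whose elements is the sum of an element with a backward orbit in $C$ and an element with forward orbit in $C$.
\end{lemma}

\begin{proof}
Put $C_{-n}=\bigcap_{j=0}^nt^{-j}C$ and $C_n=t^nC_{-n}$. The groups $C_{-n}$ are compact open. The groups $C_n$ are compact and decreasing, with $C_{n+1}=C\cap tC_n$. Let $C_+=\bigcap C_n$ and $C_-=\bigcap C_{-n}$. By compactness $tC_+=\bigcap tC_n$, so $C_+=C\cap tC_+$. Hence every element of $C_+$ has a backward orbit in $C_+$.

The finite groups $(tC_n+C)/C$ decrease, so they are constant for $n\ge N$, say. By compactness their common value is $(tC_++C)/C$. Let $n\ge N$ and $x\in C_{-n}$. There is a $y\in C_+$ with $t^{n+1}x-ty\in C$. Let $y_n$ be the $n$-th term of a backward orbit of $y$ in $C_+$. Then $x-y_n\in C_{-n-1}$. By induction $C_{-N}\subseteq C_++C_{-n}$ for all $n\ge N$, and by compactness $C_{-N}\subseteq C_++C_-$.
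\end{proof}

\subsection{A linear form}

\begin{lemma}\label{lem_form}
Let $D$ be a domain and $k$ a countable subfield of $F=\operatorname{Frac}(D)$. There is a $k$-linear form $g:F\to k$ which vanishes on no non-zero ideal of $D$.
\end{lemma}

\begin{proof}
Let $\nu$ be the dimension of the $k$-span of $D$. If $\nu$ is finite, this span is a field, so it is $F$. Then every non-zero ideal spans $F$, and any $g\ne0$ will do. If $\nu$ is infinite, then $|D|\le\nu$, and we list $D\setminus\{0\}$ as $(d_\alpha)_{\alpha<\nu}$. Each ideal $d_\alpha D$ spans a space of dimension $\nu$. So we can recursively choose linearly independent elements $z_\alpha\in d_\alpha D$. Take $g$ with $g(z_\alpha)=1$ for all $\alpha$.
\end{proof}

\end{document}
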